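\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pe}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\bq}{{\bf Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\begin{center}
{\Large\bf Integral Tests for the Maximal Local Time\\[2mm]
of the Planar Simple Random Walk on a Line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract}: The upper and lower classes of the maximal local time of the planar simple random walk on a line are determined by integral tests. We also find the order of both tails, the limit distribution, and the exact constants in the strong laws for discs.

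\medskip\noindent AMS Subject Classification: Primary 60G50; Secondary 60F15, 60J55, 60G70.

\medskip\noindent Keywords: maximal local time, planar random walk, integral test, Gumbel law.

\section{Introduction and main results}

Let $S_0=0,S_1,\dots$ be the simple symmetric random walk on $\Z^2$. For $x\in\Z^2$ and $A\subset\Z^2$ put
$$\xi(x,n)=\#\{0<j\le n: S_j=x\},\qquad \xi_A(n)=\max_{x\in A}\xi(x,n).$$
We write $B(x,r)$ for the lattice disc with center $x$ and radius $r$, and $B(r)=B(0,r)$. By a line we mean a set $L=\{x\in\Z^2:a_1x_1+a_2x_2=0\}$ with $(a_1,a_2)\in\Z^2\setminus\{0\}$. Thus $L=\Z v$ for some lattice vector $v$.

The following result was conjectured by Erd\H os and Taylor \cite{ET}.

\head{Theorem A} (Dembo, Peres, Rosen and Zeitouni \cite{DPRZ})
$$\lim_{n\to\infty}\frac{\xi_{\Z^2}(n)}{(\log n)^2}=\frac1\pi\qquad a.s.$$

\noindent For lines and discs the following bounds are known.

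\head{Theorem B} (Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR}) {\it Almost surely, all limit points of $\xi_L(n)/(\log n)^2$ lie in $[1/(8\pi),1/(2\pi)]$. For $0<\alpha\le1/2$, those of $\xi_{B(n^\alpha)}(n)/(\log n)^2$ lie in $[4\alpha^2/\pi,2\alpha/\pi]$.}

\bigskip
The existence and the values of the limits were left open in \cite{CFR}. Daviaud \cite{Da} proved the analogue of Theorem A for the Cauchy process, and expected a similar law for the trace of the walk on an axis. Jego \cite{J1} extended Theorem A to a wide class of walks. Results beyond the leading order are available in related models. Rosen \cite{Ro} proved tightness for the thickest point of planar Brownian motion, Abe \cite{Ab} and Biskup and Louidor \cite{BL} obtained limit laws on trees, and Jego \cite{J2} constructed the critical Brownian multiplicative chaos.

The leading constant for $\xi_L(n)$ should be accessible by the methods of \cite{DPRZ,Da,J1}. Our aim is to describe the fluctuations of $\xi_L(n)$. Put
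$$b(n,u)=\frac1\pi\Big(\frac12(\log n)^2-2\log n\log\log n+u\log n\Big),$$
and define $U_n$ by $\xi_L(n)=b(n,U_n)$. Our main result is the following pair of tests.

\begin{theorem}
Let $L$ be any line and let $f:[1,\infty)\to[1,\infty)$ be nondecreasing. Then $\pe(U_n>f(n)\ i.o.)$ is $0$ or $1$ according as
\begin{equation}\label{I1}
\int_1^\infty \frac{f(t)e^{-f(t)}}{t}\,dt
\end{equation}
converges or diverges, and $\pe(U_n<-f(n)\ i.o.)$ is $0$ or $1$ according as
\begin{equation}\label{I2}
\int_1^\infty \frac{e^{-f(t)/2}}{t}\,dt
\end{equation}
converges or diverges.
\end{theorem}

Taking multiples of $\log\log t$ for $f$, we get

\begin{corollary}
Almost surely $\xi_L(n)/(\log n)^2\to1/(2\pi)$, and
$$\limsup_{n\to\infty}\frac{\xi_L(n)-\frac1{2\pi}(\log n)^2}{\log n\log\log n}=-\frac1\pi,\qquad
\liminf_{n\to\infty}\frac{\xi_L(n)-\frac1{2\pi}(\log n)^2}{\log n\log\log n}=-\frac4\pi .$$
\end{corollary}

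The two tests have different origins. Large values of $U_n$ come from one exceptional point, and small values come from a long absence from the line. The corresponding probabilities are as follows.

\begin{theorem}
There are $c,C>0$ such that for large $n$ and $1\le u\le5\log\log n$,
\begin{align}
c\,ue^{-u}&\le\pe(U_n>u)\le C\,ue^{-u},\label{up}\\
c\,e^{-u/2}&\le\pe(U_n\le-u)\le C\,e^{-u/2}.\label{low}
\end{align}
\end{theorem}

The same method gives the limit distribution.

\begin{theorem}
There is a random variable $Z$ with $0<Z<\infty$ a.s., whose law does not depend on $L$, and there is a constant $\kappa_L\in(0,\infty)$, such that for all real $u$
$$\lim_{n\to\infty}\pe(U_n\le u)=\be\exp(-\kappa_LZe^{-u}).$$
\end{theorem}

Finally we record the constants for discs and segments. In particular, the limit for $B(n^\alpha)$ in Theorem B is $4\alpha^2/\pi$.

\begin{theorem}
If $\exp((\log n)^\delta)\le r_n\le\sqrt n$ for some $\delta\in(1/2,1)$ and all large $n$, then
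$$\lim_{n\to\infty}\frac{\xi_{B(r_n)}(n)}{(\log r_n)^2}=\frac4\pi,\qquad
\lim_{n\to\infty}\frac{\xi_{B(r_n)\cap L}(n)}{(\log r_n)^2}=\frac2\pi\qquad a.s.$$
\end{theorem}

We cut $L$ into short blocks and count excursions across concentric annuli around each block. Such counts, and their decoupling, come from \cite{DPRZ,DPRZ2,BK}. Their embedding in a Bessel process is taken from \cite{BRZ}. The use of barriers, second moments and Poisson approximation follows the scheme of \cite{BDZ}. Inside a block we replace the local times by a Gaussian field, using a smoothed maximum as in \cite{CCK}, but with a relative error in place of an additive one. The tail bounds of \cite{DRZ} then apply.

Section 2 collects the tools. Theorems 1.2 and 1.3 are proved in Section 3, and Theorems 1.1 and 1.4 in Section 4. Section 5 contains some remarks. The line $L$ is fixed, and $c,C$ are positive constants that may depend on $L$ and change at each occurrence. We often use the relation
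\begin{equation}\label{shift}
b(n',u)=b\big(n,\,u+\log(n'/n)+o(1)\big),
\end{equation}
which holds uniformly when $u$ and $\log(n'/n)$ are $O(\log\log n)$.

\section{Preliminary facts and results}

{\bf 2.1 Known facts.} Throughout, $\ga=\sqrt2$. Let $a(\cdot)$ be the potential kernel, $\tau_A$ the exit time from a finite set $A$, and $G_A$ the Green function of $A$.

\head{Fact 1.} (\cite{LL}, Chapters 4 and 6) {\it
\begin{itemize}
\item[\rm(i)] $a(x)=\frac2\pi\log|x|+\kappa_0+O(|x|^{-2})$ and $G_A(y,z)=\be_ya(S_{\tau_A}-z)-a(y-z)$.
\item[\rm(ii)] For $1\le r<|y|<R$, the walk from $y$ reaches $B(r)$ before leaving $B(R)$ with probability $(\log(R/|y|)+O(1/r))/\log(R/r)$.
\item[\rm(iii)] For $|y|\le R/2$, the exit distribution of $B(R)$ from $y$ is $1+O(|y|/R)$ times the one from $0$.
\item[\rm(iv)] If $\nu$ is the harmonic measure of $B(R)$ from infinity, then $\sum_z\nu(z)a(y-z)$ has the same value for all $y\in B(R)$.
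\end{itemize}}

The next fact concerns the one-dimensional walk $a_1S_{n,1}+a_2S_{n,2}$.

\head{Fact 2.} (\cite{CFR}, Section 2; \cite{LL}, Section 5.1) {\it Started at distance $d$ from $\mathbb Rv$, the walk avoids $L$ for $n$ steps with probability between $c\min(1,d/\sqrt n)$ and $C(1+d)/\sqrt n$. Started on $L$, it avoids $L$ during $[n',n]$ with probability at most $C\sqrt{n'/n}$.}

\head{Fact 3.} (\cite{DRZ}, Proposition 1.1 and Lemma 2.2) {\it Let $(h_j)_{1\le j\le N}$ be centered Gaussian with constant variance, and suppose that $|{\rm Cov}(h_j,h_l)-\log N+\log^+|j-l||\le C_0$. Put $m_N=\ga\log N-\frac3{2\ga}\log\log N$. Then, with constants depending only on $C_0$,
\begin{align*}
\pe(\max h>m_N+z)&\le Cze^{-\ga z-cz^2/\log N},&&z\ge1,\\
\pe(\max h>m_N+z)&\ge cze^{-\ga z},&&1\le z\le\sqrt{\log N}.
\end{align*}}

\noindent{\bf Fact 4.} (\cite{KS}) {\it If $\Sigma_N=\sum_{l\le N}\pe(F_l)\to\infty$ and $\sum_{l<j\le N}\pe(F_l\cap F_j)=O(\Sigma_N^2)$, then $\pe(F_l\ i.o.)>0$.}

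\bigskip
The Bessel function $I_1(z)=\frac z\pi e^z\int_0^2\sqrt{t(2-t)}\,e^{-zt}dt$ has the following properties, which can be read off from this integral.

\head{Fact 5.} {\it The function $z^{-1}e^{-z}I_1(z)$ decreases, and $\vartheta(z)=\sqrt{2\pi z}\,e^{-z}I_1(z)$ satisfies $1-C/z\le\vartheta(z)\le1$.}

\bigskip
Our first lemma is a standard consequence of Kac's moment formula.

\begin{lemma}\label{kac}
Let $V$ be the number of visits to $F\subset A$ before $\tau_A$, and let $g\ge\max_{y\in F}\be_yV$. Then
$$\be_ze^{\theta V}\le1+\frac{\theta\,\be_zV}{1-\theta g},\qquad 0\le\theta<1/g.$$
If a variable $X$ and an event $\Omega$ satisfy $\be(e^{\theta X};\Omega)\le K\exp(M\theta/(1-\theta g))$ for these $\theta$, then
$$\pe(X\ge t,\ \Omega)\le K\exp\big(-(\sqrt t-\sqrt M)^2/g\big),\qquad t\ge M.$$
This applies with $K=g=1$ to Poisson and standard gamma variables of mean $M$.
\end{lemma}

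\pf Ordering the times of the visits gives $\be_zV^j\le j!\,g^{j-1}\be_zV$. For the second claim use Markov's inequality with $\theta g=1-\sqrt{M/t}$. $\Box$

\head{2.2 A Gaussian constant.} Let $J^p=\{v,2v,\dots,2^pv\}$. Put $\psi(0)=0$ and $\psi(x)=\frac\pi2a(x)-\frac\pi4$ for $x\ne0$.

\begin{lemma}\label{field}
There is a constant $D_0$ such that for all $p\ge2$ and $D\ge D_p:=p\log2+D_0$ there exists a centered Gaussian field $h^{p,D}$ on $J^p$ with covariance $D-\psi(y-y')$.
\end{lemma}

\pf If $P_A$ is the transition matrix restricted to $A$, then $2G_A-I=(I+P_A)(I-P_A)^{-1}$ is nonnegative definite. Letting discs $A$ increase to $\Z^2$, we see that $-\psi(y-y')$ is nonnegative definite on finitely supported functions with zero sum. So there is a Gaussian field $\eta$ on $\Z^2$ with $\be(\eta_y-\eta_{y'})^2=2\psi(y-y')$.

Let $\nu$ be the harmonic measure of $B(2^{p+1}|v|)$. By Fact 1, $\psi_*=\sum_z\nu(z)\psi(y-z)$ does not depend on $y\in J^p$, and $\psi_*=p\log2+O(1)$. Also $\sum_{z,z'}\nu(z)\nu(z')\psi(z-z')\ge\psi_*$. Hence $\eta_y-\sum_z\nu(z)\eta_z$ has covariance $D'-\psi(y-y')$ on $J^p$ with $D'\le\psi_*$. Add to all coordinates one independent normal variable of variance $D-D'$. $\Box$

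\medskip
Define
$$g_{p,D}(z)=2^{-p}e^{D+\ga z}\,\pe(\max h^{p,D}>\ga D+z),\qquad g_p=g_{p,D_p}.$$
In law $h^{p,D}=h^{p,D_p}+\sqrt{D-D_p}\,{\cal N}$, with $\cal N$ standard normal and independent. Tilting $\cal N$ exponentially and using $\ga^2=2$, we get
\begin{equation}\label{conv}
g_{p,D}(z)=\be\,g_p(z+\sqrt{D-D_p}\,{\cal N}).
\end{equation}

\begin{lemma}\label{const}
We have $\int g_p\le Cp^{-1/2}$, and $\Phi_p=\int z^+g_p(z)\,dz$ converges to a limit $\Phi\in(0,\infty)$.
\end{lemma}

\pf Put $z'=z+\ga D_p-m_{2^p}=z+\frac3{2\ga}\log p+O(1)$. Up to constant factors, $g_p(z)$ equals $p^{-3/2}e^{\ga z'}\pe(\max h^{p,D_p}>m_{2^p}+z')$. So Fact 3 gives, for large $p$,
$$\int g_p\le Cp^{-1/2},\qquad\Phi_p\ge c,\qquad g_p(z)\le Cp^{-3/2}(|z|+\log p).$$
Splitting $J^{p+1}$ into two halves shows that $g_{p+1}\le g_{p,D_{p+1}}$. By (\ref{conv}),
$$\Phi_{p+1}-\Phi_p\le\int g_p(z)\big(\be(z+\sqrt{\log2}\,{\cal N})^+-z^+\big)dz\le Cp^{-3/2}\log p.$$
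The right side is summable, so $\Phi_p$ has a finite limit. $\Box$

\head{2.3 One block.} From now on $n$ is large and
$$k=\tfrac12\log n,\qquad p=\lceil\log^6k\rceil,\qquad m=\lfloor k-p\log2-10\log k\rfloor,$$
$$\rho_s=e^{k-s},\qquad \ell(s)=\log^2(e+s).$$
We use two parameters, $|u|\le10\log k$ and $0\le\beta\le10\log k$. All estimates are uniform in them, and $o(1)$ refers to $n\to\infty$. Write $b=b(n,u)$ and
$$\bar Y=\sqrt{\pi b}=\ga k+(u-2\log(2k))/\ga+o(1).$$

For $x\in L$ let $J_x=x+J^p$ and $\partial_s=\partial_s(x)=\{y:\rho_s\le|y-x|<\rho_s+1\}$. The walk cannot jump over these circles. An {\it $s$-excursion} starts at the first visit to $\partial_{s+1}$ after a visit to $\partial_s$, and ends at the next visit to $\partial_s$.

Let $V=(V_y)_{y\in J_x}$ be the numbers of visits during one $m$-excursion, and let $G$ be the Green function of $\{y:|y-x|<\rho_m\}$. Since $\rho_m\ge2^pk^{10}$, Fact 1(i) gives, for $z\in\partial_{m+1}$ and $y,y'\in B(x,2^{p+2}|v|)$,
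\begin{equation}\label{green}
G(z,y)=\frac2\pi+O(k^{-10}),\quad G(y,y')=\frac2\pi(k-m)+\kappa_0-a(y-y')+O(k^{-10}).
\end{equation}

\begin{lemma}\label{start}
The laws of $V$ for two starting points in $\partial_{m+1}$ have ratio $1+O(k^{-9})$.
\end{lemma}

\pf The excursion meets $J_x$ with probability $O(1/\log k)$. So it is enough to compare the probabilities of entering $J_x$ at a given point $y$. By reversibility, this probability for the starting point $z$ is the mean number of visits to $z$ of a walk from $y$, before it returns to $J_x$ or hits $\partial_m$. Stop this walk when it leaves $B(x,2^{p+1}|v|)$, at $y'$ say. By (\ref{green}) and the strong Markov property, the mean number of such visits from $y'$ is $\frac2\pi\pe_{y'}(\partial_m\mbox{ before }J_x)+O(k^{-10})$. The last probability is at least $c/\log k$ and does not involve $z$. $\Box$

\medskip
Fix one starting point. Let $\Xi$ be the sum of a Poisson number, with mean $R^2/2$, of independent copies of $V$. Put $q(R)=\pe(\max\Xi>b)$ and
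$$\hat g(w)=2^{-p}e^{k-m+u}k^{-3/2}\,e^{\ga w}R^{-1/2}q(R),\qquad R=\ga m-w>0,$$
with $\hat g(w)=0$ for $w\ge\ga m$.

\begin{lemma}\label{block}
We have $\int\hat g\le C\log^{-3}k$ and $\int w^+\hat g(w)\,dw\to\kappa_1\in(0,\infty)$. The range $|w|>p^2$ contributes $O(e^{-p})$ to both integrals.
\end{lemma}

\pf For $w<-p^2$ use $q\le1$. For $w>p^2$ we have $\bar Y-R\ge w+1$, and Lemma \ref{kac} with (\ref{green}) gives $q(R)\le2^pe^{-cw^2/p}$. This proves the last claim.

Let $|w|\le p^2$, so that $R\sim\ga k$. The vector $\zeta=(\pi\Xi-R^2)/(2R)$ is, up to $O(k^{-9})$ in each coordinate, a centered compound Poisson vector with jumps $\Delta=\pi V/(2R)$. We have
$$\be_zV_yV_{y'}=(G(z,y)+G(z,y'))G(y,y')-1_{y=y'}G(z,y).$$
So by (\ref{green}) the covariance of $\zeta$ is $D-\psi(y-y')+O(k^{-9})$, where $D=k-m+D_*$ and $D_*=\frac\pi2\kappa_0-\frac\pi4$. Note that $D-D_p=10\log k+O(1)$.

We compare $\zeta$ with $h=h^{p,D}$. For real $z$ put
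$$F(\zeta)=\frac{A}{1+A},\qquad A=\sum_y\exp(p^5(\zeta_y-z)).$$
For $j\le3$, the absolute values of the partial derivatives of $F$ of order $j$ sum to at most $Cp^{5j}F$. Also $F(\zeta+\Delta)\le e^{p^5\|\Delta\|}F(\zeta)$, where $\|\cdot\|$ is the maximum norm. By Lemma \ref{kac}, $\pe(\|V\|>t)\le C2^pe^{-ct/p}$, and hence $\be\|\Delta\|^3e^{p^5\|\Delta\|}\le Cp^6k^{-3}$.

For $0\le\theta\le1$, let $\zeta^\theta$ be the centered compound Poisson vector with intensity $\theta R^2/2$ and jumps $\Delta$, plus an independent copy of $\sqrt{1-\theta}\,h$. Then
\begin{align*}
\frac d{d\theta}\be F(\zeta^\theta)={}&\frac{R^2}2\be\big(F(\zeta^\theta+\Delta)-F(\zeta^\theta)-\Delta\cdot\nabla F(\zeta^\theta)\big)\\
&-\frac12\sum_{y,y'}{\rm Cov}(h_y,h_{y'})\,\be\,\partial_y\partial_{y'}F(\zeta^\theta).
\end{align*}
By Taylor's formula this is at most $Cp^{21}k^{-1}\be F(\zeta^\theta)$ in absolute value. Therefore $\be F(\zeta)=(1+o(1))\be F(h)$, uniformly in $z$. Moreover
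$$(1-e^{-p^4})1\{\max\zeta\ge z+1/p\}\le F(\zeta)\le1\{\max\zeta>z-1/p\}+2^pe^{-p^4}.$$

The event $\max\Xi>b$ means that $\max\zeta>(\bar Y^2-R^2)/(2R)=\bar Y-R+O(p^4/k)$. Write $\bar Y-R=\ga D+w+\delta$, where $\delta=(u-2\log(2k))/\ga-\ga D_*+o(1)$ does not depend on $w$. It follows that $\hat g(w)$ lies between the two values
$$(4\ga^{-1/2}e^{D_*}+o(1))\,g_{p,D}(w+\delta\mp3/p)\pm e^{-p^3}.$$
By (\ref{conv}) and Lemma \ref{const}, $\int g_{p,D}\le Cp^{-1/2}$ and
$$\int w^+g_{p,D}(w+\delta\mp3/p)\,dw=\Phi_p+O(p^{-1/2}\log k)\to\Phi .$$
The range $w>p^2$ is negligible here too, since a union bound gives $g_{p,D}(z)\le e^{-z^2/(2D)}$ for $z>0$. $\Box$

\head{2.4 A branching model.} We first need a ballot estimate.

\begin{lemma}\label{ballot}
Let $X$ be a standard Brownian motion with $X_i=x$, where $1\le i\le3k/4$.

{\rm(a)} On the event $\{X_s\ge-5\ell(s),\ i\le s\le m-1\}$, the density of $X_m$ at $z$ is at most
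$$(1+o(1))\sqrt{2/\pi}\,(m-i)^{-3/2}\big(|x|+C\ell(i)+C\sqrt{|x|}\big)\big(z^++C\ell(k)\big).$$

{\rm(b)} Let $i$ be fixed, $x\ge5\ell(i)$ and $|x-\beta|\le i/2$. On the event that $X_s\ge5\ell(s)$ for $i\le s\le m$ and $X_j\le\beta+0.9j$ for $j=i,\dots,m-1$, the density of $X_m$ at $z\le2p^2$ is at least
$$(1-o(1))\sqrt{2/\pi}\,k^{-3/2}\big(x-C\ell(i)-C\sqrt x-C\beta e^{-ci}\big)\big(z-C\ell(k)\big)^+-e^{-c\sqrt k}.$$
\end{lemma}

\pf Brownian motion started at $y>0$ and killed at $0$ has at time $t$ the density
\begin{equation}\label{refl}
(2\pi t)^{-1/2}e^{-(z-y)^2/(2t)}(1-e^{-2yz/t})\le\sqrt{2/\pi}\,yz\,t^{-3/2},
\end{equation}
with asymptotic equality if $y,z=o(\sqrt t)$.

We may assume that $X$ starts above the curve, which is $-5\ell$ in (a) and $5\ell$ in (b). Let $\theta$ be the time at which $X$ meets the curve. Put $x^*=|x|+\ell(i)$ and $s_*=i+\lfloor\sqrt k\rfloor$. Since $\ell(i+s)\le2\ell(i)+2\ell(s)$,
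$$\pe(\theta>i+s)\le(|x|+5\ell(i+s))s^{-1/2}\le Cx^*s^{-1/3},\qquad s\ge1.$$
Thus $\be(\theta-i)^{1/6}\le C\sqrt{x^*}$ and $\ell(k)\pe(\theta>s_*)\le x^*k^{-1/7}$. By optional stopping,
$$|\be(X_{s_*};\theta>s_*)-x|\le5\,\be\ell(\theta)\le C\ell(i)+C\sqrt{|x|}.$$

For (a), replace the curve on $[s_*,m-1]$ by the constant $-5\ell(k)$, apply (\ref{refl}), and integrate over the last unit step.

For (b), replace the curve on $[s_*,m]$ by $5\ell(k)$ and use the asymptotic form of (\ref{refl}). The values $X_{s_*}>k^{1/3}$ contribute $o(1)$ to $\be(X_{s_*};\theta>s_*)$. It remains to impose the upper constraint. We have $\pe(X_j>\beta+0.9j)\le e^{-cj}$, so violations with $j>s_*$ change the density by at most $e^{-c\sqrt k}$. As $X_{s\wedge\theta}$ is a positive martingale, violations with $j\le s_*$ contribute at most
$$\sum_{j\ge i}\be(X_j;X_j>\beta+0.9j)\le C(1+\beta)e^{-ci}$$
to $\be(X_{s_*};\theta>s_*)$. $\Box$

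\medskip
Under $\bq_{i,t}$, let $T_i=t,T_{i+1},\dots,T_m$ be a Galton--Watson process with offspring probabilities $2^{-j-1}$, $j\ge0$. Let $\Xi$ be the sum of $T_m$ independent copies of $V$. Put $Y_s=\sqrt{2T_s}$ and
\begin{equation}\label{events}
\cE^\pm=\{\max\Xi>b,\ \ T_m\le k^3,\ \ Y_s\le\ga s+\beta\pm\ell(s)\mbox{ for }i\le s<m\}.
\end{equation}

\begin{lemma}\label{gw}
Let $t\ge1$, $Y=\sqrt{2t}$ and $w=\ga i-Y$.

{\rm(a)} For $0\le i\le2k/3$,
$$\bq_{i,t}(\cE^+)\le C2^pe^{-k-u}\sqrt Y\,(|w|+\beta+\ell(i))\,e^{i-\ga w}.$$

{\rm(b)} There are $\kappa>0$ and $\ep_i\to0$ such that, for large $i$, $n\ge n_0(i)$, $0\le w\le i/3$ and $w+\beta\ge i^{1/10}$, both probabilities $\bq_{i,t}(\cE^\pm)$ are within a factor $1\pm\ep_i$ of
$$\kappa\,2^pe^{-k-u}\sqrt Y\,(w+\beta)\,e^{i-\ga w}.$$
\end{lemma}

\pf Build the process as a Markov chain $T_i,R_{i+1},T_{i+1},\dots,R_m,T_m$. Here $R_s^2/2$ is gamma with shape $T_{s-1}$, and $T_s$ is Poisson with mean $R_s^2/2$. Multiplying the densities gives three properties.
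\begin{itemize}
\item[(I)] $(R_s)$ is a Markov chain absorbed at $0$. Its transition density on $(0,\infty)$ is $\sqrt{r/r'}\,\varphi(r'-r)\vartheta(rr')$, where $\varphi$ is the standard normal density.
\item[(II)] Given $(T_s)$ and $\Xi$, the $R_s^2$ are independent gamma variables with shapes $T_{s-1}+T_s$.
\item[(III)] Given positive $(R_s)$, the $T_s$ with $i<s<m$ are independent of each other and of $(T_m,\Xi)$. With $z=R_sR_{s+1}$, the conditional mean of $e^{\theta(T_s-1)}$ is $e^{-\theta/2}I_1(ze^{\theta/2})/I_1(z)$. By Fact 5, this is at most $\exp(\frac z2(e^\theta-1))$ for $\theta\ge0$.
\end{itemize}
Put $W_s=\ga s-R_s$. By (I) and an exponential change of measure, for any event $\Omega$ defined by $W_{i+1},\dots,W_m$,
\begin{multline}\label{tilt}
\bq_{i,t}(\Omega,\ \max\Xi>b\mid R_{i+1})\\
=2^pe^{-k-u}k^{3/2}\sqrt{R_{i+1}}\,e^{i+1-\ga W_{i+1}}\,\tilde\be\Big(1_\Omega\,\hat g(W_m)\prod_{i<s<m}\vartheta(R_sR_{s+1})\Big).
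\end{multline}
Under $\tilde\be$ the process $W$ is a standard Brownian motion, and the product is zero unless all $R_s$ are positive.

Write $R_{i+1}=Y+\Delta$, so that $W_{i+1}=w+\ga-\Delta$. Lemma \ref{kac} gives $\pe(\Delta>y)\le e^{-y^2/2}$. As $t\to\infty$, $\Delta$ converges in law to a centered normal variable of variance $1/2$.

{\it Upper bounds.} By (II) and Lemma \ref{kac}, given $\cE^+$, the event
$$\Omega=\{W_s+\beta\ge-2\ell(s),\ s=i+1,\dots,m-1\}$$
has probability at least $\Pi_i=\prod_{s>i}(1-e^{-\ell(s)^2})$. Here $\Pi_i\ge c$ and $\Pi_i\to1$. Under $\tilde\be$, given values at integer times that lie in $\Omega$, the Brownian bridges keep $W_s+\beta\ge-5\ell(s)$ on all of $[i+1,m-1]$ with probability at least $\Pi_i$.

Now use $\vartheta\le1$ and Lemma \ref{ballot}(a) with $X=W+\beta$. By Lemma \ref{block}, shifts of order $\ell(k)$ in the linear factor change its integral against $\hat g$ by $o(1)$. So the last expectation in (\ref{tilt}) is at most
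$$\Pi_i^{-1}(\kappa_1+o(1))\sqrt{2/\pi}\,(m-i)^{-3/2}\big(|x|+C\ell(i)+C\sqrt{|x|}\big),\qquad x=W_{i+1}+\beta.$$
Integration over $\Delta$ gives (a). It also gives the upper bound in (b), with $\kappa=\sqrt{2/\pi}\,e^{-1/2}\kappa_1$.

{\it Lower bound.} Restrict to $|\Delta|\le\ell(i)$. Let $\Omega$ be the event that $W_m\le p^2$ and $5\ell(s)-\beta\le W_s\le0.9s$ for $s=i+1,\dots,m$. On $\Omega$ we have $R_s\ge s/2$, so the product in (\ref{tilt}) is at least $1-C/i$. Lemmas \ref{ballot}(b) and \ref{block} now give the lower bound of (b) for $\bq_{i,t}(\Omega,\max\Xi>b)$.

By (III) and Lemma \ref{kac}, given $(R_s)$ in $\Omega$ and $(T_m,\Xi)$, with probability at least $\Pi_i$ we have
$$Y_s\le\max(R_s,R_{s+1})+\sqrt2(1+\ell(s))\le\ga s+\beta-\ell(s),\qquad i<s<m.$$
The constraint at $s=i$ holds because $w+\beta\ge\ell(i)$. Finally, $\bq_{i,t}(\Omega,T_m>k^3)\le e^{-k^2}$, which is negligible. As $\cE^-\subset\cE^+$, (b) follows. $\Box$

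\head{2.5 Excursions of the walk.} It is convenient to start the walk off the line, at a lattice point $z_n$ nearest to $3\sqrt n\,v^\perp/|v|$. Let $H$ be the time of its first visit to $L$. Since $L$ is a group, $\xi_L(H+n)$ for this walk exceeds a copy of the original $\xi_L(n)$ by $0$ or $1$.

Let $\sigma$ be the first time after $H$ at which the walk completes a stretch of $n$ consecutive steps at distance more than $20\sqrt n$ from $\mathbb Rv$. Thus $\sigma\ge H+n$.

Call a point {\it near} if it is within $2\sqrt n$ of $\mathbb Rv$. From any near point, with probability at least $c_0>0$, the walk visits $L$ and then completes such a stretch before it visits a near point more than $10\sqrt n$ from its start. From $\partial_0(x)$ we may also require that it avoids $B(x,\sqrt n/2)$. Both claims follow from the invariance principle, since a walk crossing $\mathbb Rv$ hits $L$ within $C$ steps with probability at least $c$.

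For $x\in L$ let $\alpha_x$ be the probability of visiting $\partial_0(x)$ before $\sigma$. By the preceding paragraph, the near points visited before $\sigma$ are covered by discs of radius $10\sqrt n$ whose number has bounded mean. Hence for $F\subset L$,
\begin{equation}\label{sum}
\sum_{x\in F}\alpha_x\le C\max_y\#(F\cap B(y,12\sqrt n)).
\end{equation}

\begin{lemma}\label{cross}
Let $x\in L$, $0\le s\le m$ and $0\le\eta\le1/(10(s+1))$. Consider the inward crossings before $\sigma$ of the annulus about $x$ with radii $e^\eta\rho_{s+1}$ and $e^{-\eta}\rho_s$. A first crossing occurs with probability at most $C\alpha_x/(s+1)$. After each return to the outer circle, the conditional probability of a further crossing is at most $1-1/(s+C_1)$. Moreover,
$$\pe(\xi(x,\sigma)>b)\le C\alpha_xk^2e^{-k-u}.$$
\end{lemma}

\pf From $\partial_0$, the number of passages to $B(x,\sqrt n/2)$ before $\sigma$ is dominated by a geometric variable. By Fact 1(ii), the inner circle is therefore reached from $\partial_0$ before $\sigma$ with probability at most $\min(1-c_0,C/(s+1))$. From the outer circle, $\partial_0$ is reached before the inner circle with probability at least $(1-2\eta-Ck^{-10})/(s+1)$. These two bounds give the first two claims.

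In the same way, $x$ is visited with probability at most $C\alpha_x/k$, and each visit is the last one with conditional probability at least $\pi/(2k+C)$. Since $\pi b/(2k+C)\ge k-2\log k+u-C'$, the last claim follows. $\Box$

\medskip
So the number $T$ of these crossings satisfies, for $t\ge1$ and $w=\ga s-\sqrt{2t}$,
\begin{equation}\label{tail}
\pe(T\ge t)\le\frac{C\alpha_x}{s+1}e^{-t/(s+C_1)},\qquad e^{-t/(s+C_1)}\le Ce^{-s+\ga w-cw^2/(s+1)}.
\end{equation}
The second bound comes from the identity
\begin{equation}\label{square}
\frac{Y^2}{2d}=\ga Y-d+\frac{(Y-\ga d)^2}{2d}.
\end{equation}

We count excursions up to a stopping time $\tau\le\sigma$, called the {\it horizon}. In all applications no counted excursion is in progress at time $\tau$. Let $T_s(x)$ be the number of $s$-excursions about $x$. Define $\cE^\pm_{x,i}$ by (\ref{events}), with these counts and with $\Xi=(\xi(y,\tau))_{y\in J_x}$.

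The {\it trace outside} a set is the sequence $(S_j)$ with all terms in that set deleted. We call $\tau$ {\it $s$-external for $x$} if $S_\tau\notin B(x,\rho_s+1)$ and the trace outside this disc determines at which of its terms the walk is stopped.

\begin{lemma}\label{comp}
Let $x\in L$, $0\le i<m$ and $t\ge1$.

{\rm(a)} $\pe(T_i(x)=t,\ \cE^\pm_{x,i})\le C\alpha_xe^{-t/(i+C_1)}\bq_{i,t}(\cE^\pm)$.

{\rm(b)} There is an integer $C_2$ with the following property. Let $0\le s\le i-C_2$, let $\tau$ be $s$-external for $x$, and let $\cal G$ be generated by the trace outside $B(x,\rho_s+1)$. Then on $\{T_i(x)=t\}$,
$$\pe(\cE^\pm_{x,i}\mid{\cal G},T_i(x))=\exp\big(O(t(i-s)e^{s-i}+k^{-5})\big)\,\bq_{i,t}(\cE^\pm).$$
\end{lemma}

\pf The {\it record} of an $i$-excursion is the sequence of its moves between the circles $\partial_i,\dots,\partial_{m+1}$, together with the vectors $V$ of its $m$-excursions. On $\{T_i(x)=t\}$, the event $\cE^\pm_{x,i}$ depends only on the first $t$ records, and it forces them to have at most $k^4$ moves in all.

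Let $Q$ be the law of a record when the moves are those of a fair walk reflected at $m+1$ and the vectors $V$ are i.i.d. Then $t$ independent such records produce the model $\bq_{i,t}$. By Fact 1(ii) and Lemma \ref{start}, given the past, a record $\omega$ with $j$ moves has probability $(1+O(k^{-9}))^jQ(\omega)$. Together with Lemma \ref{cross} and the strong Markov property, this gives (a).

For (b), cut the path into inner pieces, running from $\partial_{i+1}$ to the next visit to $\partial_s$, and the remaining outer pieces. The outer pieces determine $\cal G$ and the number of inner pieces before $\tau$. Given the outer pieces, the inner pieces are independent walks conditioned on their endpoints.

Let $\mu$ be the hitting distribution of $\partial_s$ from $x$, and put $e_0=1/(i+1-s)$. From any point of $\partial_i$, the walk reaches $\partial_{i+1}$ before $\partial_s$ with probability $1-e_0(1+O(k^{-10}))$. Subtract these paths and use Fact 1(iii). We find that the walk avoids $\partial_{i+1}$ and hits $\partial_s$ at $z$ with probability
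$$\mu(z)\big(e_0(1+O(k^{-10}))+O(e^{s-i})\big).$$
So an inner piece has the records $\omega_1,\dots,\omega_d$, with $j$ moves in all, and ends at $z$, with probability
$$\big(1+O((i-s)e^{s-i})\big)(1+O(k^{-9}))^j\,(1-e_0)^{d-1}e_0\,\mu(z)\prod_{l\le d}Q(\omega_l).$$
If the records are not specified, the same formula holds without the product and with $j=d$. Divide the two formulas, and multiply over the at most $t$ inner pieces. $\Box$

\medskip
We use the blocks $J_x$ with $x\in\cA=(2^p+\lceil2^pk^{-3}\rceil)L$. The gaps between them make up a fraction $O(k^{-3})$ of $L$. By (\ref{sum}),
\begin{equation}\label{sumA}
\sum_{x\in\cA}\alpha_x\le C2^{-p}e^k.
\end{equation}

\begin{lemma}\label{barrier}
The probability that $\xi_L(\tau)>b$ while none of the events $\cE^+_{x,i}$, $x\in\cA$, occurs is at most
$$Ce^{-\ga\beta}\sum_{s\ge i}e^{-\ga\ell(s)}+Ce^{-u}/k.$$
\end{lemma}

\pf By Lemma \ref{cross} and (\ref{sum}), the second term bounds the probability that a point in a gap has more than $b$ visits.

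For $i\le s\le m$, take equally spaced points $x^*\in L$ with spacing asymptotic to $\rho_s/(100(s+1))$. For every $x\in L$, the count $T_s(x)$ is at most the number of crossings in Lemma \ref{cross} for the nearest $x^*$, with $\eta=1/(10(s+1))$. By (\ref{sum}), $\sum\alpha_{x^*}\le C(s+1)e^s$. So by (\ref{tail}), the probability that $\sqrt{2T_s(x)}>\ga s+\beta+\ell(s)$ for some $x\in L$ is at most $Ce^{-\ga(\beta+\ell(s))}$. Sum over $s$. The case $s=m$ ensures $T_m(x)\le k^3$. $\Box$

\begin{lemma}\label{pairs}
Fix integers $i,s_0\ge0$ and suppose that $i\le s_0+10\log(s_0+\beta+e)$. Let $\tau$ be $s_0$-external for all points of a set $\cA'\subset\cA$. Then, for large $n$,
$$\sum_{\substack{x,x'\in\cA'\\0<|x-x'|\le\rho_{s_0}}}\pe(\cE^-_{x,i}\cap\cE^-_{x',i})\le C(1+\beta)^Ce^{\ga\beta-2u}\sum_{s\ge s_0}(1+s)^Ce^{-\ga\ell(s)}+k^{-20}.$$
\end{lemma}

\pf Group the pairs by the integer $s\ge s_0$ for which $\rho_{s+1}<|x-x'|\le\rho_s$.

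{\it The case $s\le k/2$.} Put $j=s+3+C_2+\lceil10\log(s+\beta+e)\rceil$. Then $i\le j\le2k/3$, so we may enlarge the events by replacing $i$ with $j$. The event $\cE^-_{x,j}$ is determined by the trace outside $B(x',\rho_{s+3}+1)$. On $\cE^-_{x',j}$ we have $\ga j-\sqrt{2T_j(x')}\ge\ell(s)-\beta$, and in particular $T_j(x')\le C(s+\beta+1)^2$. So the exponential factor in Lemma \ref{comp}(b), used with the levels $s+3$ and $j$, is bounded. Lemma \ref{gw}(a) gives
$$\pe(\cE^-_{x',j}\mid\cE^-_{x,j})\le C(s+\beta+1)^C\,2^pe^{-k-u}e^{s+\ga\beta-\ga\ell(s)}.$$
For a given $x$ there are at most $C2^{-p}e^{k-s}$ choices of $x'$. By Lemmas \ref{comp}(a) and \ref{gw}(a) and by (\ref{tail}),
$$\pe(\cE^-_{x,j})\le C\alpha_x(s+\beta+1)^C2^pe^{-k-u}.$$
With (\ref{sumA}) these bounds give the first term.

{\it The case $s>k/2$.} Put $j=s-\lceil11\log k\rceil$. As $\rho_s\ge2^p$, we have $k/3\le j<m$. If both events occur, then some $y\in J_x$ and $y'\in J_{x'}$ have more than $2b$ visits together. Also $T_j(x)=t$ for some $t\ge1$ with
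$$w=\ga j-\sqrt{2t}\ge\ell(j)-\beta\ge\tfrac12\log^2k.$$
Both points lie in $B(x,2\rho_s)$, and $|y-y'|\ge ck^{-3}\rho_s$ because of the gaps. By Fact 1(i), a $j$-excursion about $x$ visits $\{y,y'\}$ on average $\frac4\pi+O(k^{-10})$ times. Lemma \ref{kac} applies to it with $g=\frac2\pi(k-s+C\log k)$.

Apply Lemmas \ref{kac} and \ref{cross} to the successive excursions. For given $y,y',t$, the probability in question is at most
$$C\alpha_xe^{-j+\ga w}\exp\Big(-\frac{(\bar Y-\sqrt{2t}-1)^2}{k-s+C\log k}\Big)\le\alpha_xk^Ce^{-s-2(k-s)-\ga w}.$$
Here we used $\bar Y-\sqrt{2t}=\ga(k-s)+w+O(\log k)$ and (\ref{square}). For a given $x$ there are at most $C2^pe^{k-s}$ pairs $(y,y')$ and at most $k^3$ values of $t$. By (\ref{sumA}), the total over $x$ and $s$ is at most $k^Ce^{-\frac12\log^2k}\le k^{-20}$. $\Box$

\section{Proofs of the distributional results}

{\bf Proof of Theorem 1.2.} {\it Upper bound in {\rm(\ref{up})}.} Start the walk at $z_n$, and take $\tau=\sigma$, $i=0$ and $\beta=u$. By Lemmas \ref{comp}(a) and \ref{gw}(a),
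$$\pe(\cE^+_{x,0})\le C\alpha_x2^pe^{-k-u}\sum_{t\ge1}t^{1/4}(\sqrt t+u)e^{2\sqrt t-t/C_1}\le C\alpha_x2^pe^{-k}ue^{-u}.$$
Now (\ref{sumA}) and Lemma \ref{barrier} give $\pe(\xi_L(\sigma)>b)\le Cue^{-u}$. This suffices, because $\sigma\ge H+n$.

\medskip
{\it Lower bound in {\rm(\ref{up})}.} By monotonicity we may assume that $u$ exceeds a large constant. Start at $z_n$, and let $\tau$ be the exit time from the square $[-10\sqrt n,10\sqrt n]^2$. Then $\tau\le\sigma$, and $\tau$ is $0$-external for the points of $\cA'=\cA\cap B(\sqrt n/2)$.

Fix a large $i$ and take $\beta=u/2$. By Fact 1(ii), $\pe(T_i(x)=i^2)\ge c(i)>0$ for $x\in\cA'$. For $t=i^2$ we have $w=0$. So Lemma \ref{comp}(b) with $s=0$ and Lemma \ref{gw}(b) give $\pe(\cE^-_{x,i})\ge c2^pe^{-k}ue^{-u}$. By Bonferroni's inequality and Lemma \ref{pairs} with $s_0=0$,
\begin{equation}\label{exit}
\pe(\xi_L(\tau)>b)\ge cue^{-u}-Cu^Ce^{-(2-\ga/2)u}-k^{-20}\ge c'ue^{-u}
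\end{equation}
for $u_0\le u\le10\log k$.

We must replace $\tau$ by a fixed time. Let $t=\lfloor b\rfloor+1\le k^2$. Let $\theta$ be the first time at which a point of $L$ has been visited $t$ times. Call this point $\hat x$, and let $\theta'$ be the time of its first visit.

Fix $x\in L$ in the square. The visits to $x$ cut the path into an initial piece and i.i.d.\ loops. The event $\{\hat x=x,\theta<\tau\}$ says that the initial piece and the first $t-1$ loops stay in the square, and together visit every other point of $L$ fewer than $t$ times. Let $A_l$ be the larger event obtained by omitting the $l$-th loop from this description. It is independent of that loop. Some neighbor of $x$ lies in the square and not in $L$, and with probability $1/16$ the $l$-th loop is the two-step trip to this neighbor. Hence
$$\pe(A_l)\le16\,\pe(\hat x=x,\theta<\tau).$$

Let $\phi(y)$ be the probability of hitting $x$ from $y$ before leaving the square. By Fact 1, $\phi(y)\le Ck^{-1}\log(100\sqrt n/(1+|y-x|))$. By reversibility, the expected length of a loop, on the event that it stays in the square, is $\sum_y\phi(y)^2\le Cn/k^2$. Summing over $l<t$ and over $x$, we obtain
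$$\be(\theta-\theta';\theta<\tau)\le Cn\,\pe(\theta<\tau).$$

So for a large integer $K$, the event $\{\theta<\tau,\ \theta-\theta'\le Kn\}$ has probability at least $\frac12\pe(\theta<\tau)$. On this event there is an $l\ge0$ such that $\tau>ln$ and some point of $L$ is visited $t$ times during $[ln,(l+K+1)n]$. We have $\pe(\tau>ln)\le Ce^{-cl}$. The strong Markov property at the first visit to $L$ from time $ln$ on gives
$$\pe(\theta<\tau)\le C\,\pe_0\big(\xi_L((K+1)n)\ge t-1\big).$$
Together with (\ref{exit}) and (\ref{shift}), this proves the lower bound.

\medskip
{\it Upper bound in {\rm(\ref{low})}.} Now the walk starts at $0$. Put $n'=\lfloor ne^{-u}\rfloor$, so that $b(n',1)\ge b(n,-u)$ by (\ref{shift}). Divide the path into i.i.d.\ trials. A trial starts on $L$, runs for $n'$ steps, and then continues until the walk is on $L$. It succeeds if some point of $L$ gets more than $b(n',1)$ visits in its first $n'$ steps.

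By (\ref{up}), the index $N$ of the first success has $\be N\le C$. By Fact 2, the durations $d_l$ of the trials satisfy $\pe(d_l>s)\le C\sqrt{n'/s}$. If $U_n\le-u$, then $d_1+\dots+d_{N-1}>n/2$. So by Wald's identity,
$$\pe(U_n\le-u)\le\be\sum_{l\le N}\min(1,2d_l/n)\le C\sqrt{n'/n}\le Ce^{-u/2}.$$

{\it Lower bound in {\rm(\ref{low})}.} For a constant $K$ put $n'=\lfloor ne^{-u-K-1}\rfloor$ and
\begin{equation}\label{gap}
F(n,u)=\{U_{n'}\le K\}\cap\{\mbox{no visit to }L\mbox{ during }[n',n]\}.
\end{equation}
By (\ref{shift}), $U_n\le-u$ on $F(n,u)$. By (\ref{up}) and the central limit theorem, we can choose $K$ so that with probability at least $c$ both $U_{n'}\le K$ and $S_{n'}$ is at distance at least $\sqrt{n'}$ from $\mathbb Rv$. Fact 2 then gives $\pe(F(n,u))\ge ce^{-u/2}$. $\Box$

\head{Proof of Theorem 1.3.} Fix $u$, take $\beta=0$, and start the walk at $z_n$. We let $n\to\infty$ first and $i\to\infty$ afterwards. The symbol $\ep_i$ stands for positive quantities that tend to $0$ in this double limit. With $Y=\sqrt{2t}$ and $w=\ga i-Y$, define
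$$\Psi_i(t)=\sqrt Y\,w\,e^{i-\ga w}\,1\{i^{1/10}\le w\le i/3\}.$$
Weights of this form appear in \cite{BL,J2}. Put $i_1=i-\lceil5\log i\rceil$ and $i_0=i_1-\lceil2\log i\rceil$.

{\it The horizon.} Let $\Sigma$ be the strip of half-width $2\rho_{i_0}$ around $\mathbb Rv$. Let $\tau$ be the time of the $n$-th visit to the complement of $\Sigma$ after the first entrance into $\Sigma$. Then $\tau\le\sigma$, and $\tau$ is $i_0$-external for every $x\in L$.

By Fact 2 and the invariance principle, $(\tau-H-n)/n\to0$ in probability in the double limit. The distance of $S_{H+n}$ from $\mathbb Rv$ is of order $\sqrt n$. So, except with probability $\ep_i$, the walk does not visit $\Sigma$ between the times $\tau$ and $H+n$. In that case these two times give the same value of $\xi_L$ and the same counts $T_i(x)$.

{\it Negligible blocks.} Place discs $\cal D$ of diameter $\rho_{i_0}$ along $\mathbb Rv$, with centers $\rho_{i_0}+3$ apart. Let $\cA'$ be the set of those $x\in\cA$ for which $B(x,\rho_{i_1}+1)$ lies in one of these discs. By (\ref{sum}),
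$$\sum_{x\in\cA\setminus\cA'}\alpha_x\le Ci^{-2}2^{-p}e^k.$$
Let $Y$ and $w$ correspond to $t=T_i(x)$. For integers $j\ge-\ell(i)-1$, (\ref{tail}) gives
\begin{equation}\label{window}
\be\big(\sqrt Y(|w|+\ell(i))e^{i-\ga w};\ j<w\le j+1\big)\le C\alpha_xi^{-1/2}(|j|+\ell(i))e^{-cj^2/i}.
\end{equation}
The sum of the right side over all $j$ is $O(\alpha_x\sqrt i)$. Its sum over $j\le i^{1/10}$ and $j\ge i/3-1$ is $O(\alpha_xi^{-3/10})$.

On $\cE^+_{x,i}$ we have $w\ge-\ell(i)$ and $t\le Ci^2$. So Lemma \ref{comp}(b) with $s=i_1$ holds with relative error $\ep_i$. Let $X^\pm_{\cal D}$ be the number of $x\in\cA'\cap{\cal D}$ for which $\Psi_i(T_i(x))>0$ and $\cE^\pm_{x,i}$ occurs, and let $X^\pm=\sum_{\cal D}X^\pm_{\cal D}$. By Lemma \ref{gw}(a) and (\ref{window}), the expected number of events $\cE^+_{x,i}$, $x\in\cA$, that occur without being counted in $X^+$ is at most $\ep_i$. With Lemma \ref{barrier} we get
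\begin{equation}\label{sandwich}
\pe(X^+=0)-\ep_i\le\pe(\xi_L(\tau)\le b)\le\pe(X^-=0).
\end{equation}

{\it Poisson approximation.} Put
$$\lambda_{\cal D}=\kappa2^pe^{-k-u}\sum_{x\in\cA'\cap{\cal D}}\Psi_i(T_i(x)),\qquad\lambda=\sum_{\cal D}\lambda_{\cal D}.$$
We have the deterministic bound $\lambda_{\cal D}\le Ce^{-u}i^{3/2}\exp(i-i_0-\ga i^{1/10})\le\ep_i$.

Let $\cF$ be generated by the trace outside the union of the discs. Given $\cF$, the deleted pieces of the path are independent. Hence so are the triples $(X^+_{\cal D},X^-_{\cal D},\lambda_{\cal D})$ for different discs. By Lemmas \ref{comp}(b) and \ref{gw}(b), $\be(X^\pm_{\cal D}\mid\cF)$ is within a factor $1\pm\ep_i$ of $\be(\lambda_{\cal D}\mid\cF)$. Since $X-X(X-1)\le1\{X\ge1\}\le X$ for integers $X\ge0$, it follows that
\begin{align*}
\pe(X^+=0)&\ge\be\prod_{\cal D}\big(1-(1+\ep_i)\lambda_{\cal D}\big)\ge\be e^{-(1+C\ep_i)\lambda},\\
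\pe(X^-=0)&\le\be\prod_{\cal D}\big(1-(1-\ep_i)\lambda_{\cal D}\big)+\sum_{\cal D}\be X^-_{\cal D}(X^-_{\cal D}-1)\le\be e^{-(1-\ep_i)\lambda}+\ep_i .
\end{align*}
The last step uses Lemma \ref{pairs} with $s_0=i_0$. Now $|e^{-(1\pm\ep)\lambda}-e^{-\lambda}|\le C\ep$ uniformly in $\lambda\ge0$ for small $\ep$. So (\ref{sandwich}) gives
\begin{equation}\label{poisson}
|\pe(\xi_L(H+n)\le b)-\be e^{-\lambda}|\le\ep_i .
\end{equation}
By (\ref{window}), replacing $\cA'$ by $\cA$ changes $\be\lambda$ by $O(i^{-3/2})$. Hence (\ref{poisson}) remains true when $\lambda$ is summed over all of $\cA$ and the excursions are counted up to time $H+n$.

{\it Passage to the limit.} Take a planar Brownian motion with covariance $\frac12I$, started at $(0,3)$. Stop it one unit of time after it first hits the horizontal axis. Let $N_i(x)$ be the number of its crossings from radius $e^{-i}$ to radius $e^{-i-1}$ about $(x,0)$, and put
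$$Z_i=\int_{-\infty}^\infty\Psi_i(N_i(x))\,dx.$$
By the invariance principle and Fact 2, the rotated and rescaled walks, stopped at $H+n$, can be coupled to converge uniformly to this path. For a fixed $x$, the count $N_i(x)$ is almost surely unchanged by small perturbations of the path, the center and the radii. The function $\Psi_i$ is bounded and $\Psi_i(0)=0$. So by Fubini's theorem and dominated convergence, $\lambda$ converges in law to $\kappa_Le^{-u}Z_i$, where $\kappa_L=\kappa/|v|$. Therefore
$$\lim_{i\to\infty}\limsup_{n\to\infty}\big|\pe(\xi_L(H+n)\le b(n,u))-\be\exp(-\kappa_Le^{-u}Z_i)\big|=0.$$

The first term does not depend on $i$, and the second does not depend on $n$. So both converge to the same limit $F(u)$. By Theorem 1.2, $F(\infty)=1$ and $F(-\infty)=0$. The continuity theorem for Laplace transforms shows that $Z_i$ converges in law to some $Z$ with values in $(0,\infty)$, and that $F(u)=\be\exp(-\kappa_Le^{-u}Z)$. As $F$ is continuous, the extra visit at time $H$ does not affect the limit. $\Box$

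\section{Proofs of the strong theorems}

{\bf Proof of Theorem 1.1.} Let $n_l=4^l$. By monotonicity, (\ref{I1}) converges exactly when $\sum f(n_l)e^{-f(n_l)}$ does, and (\ref{I2}) converges exactly when $\sum e^{-f(n_l)/2}$ does.

{\it The convergent cases.} Put $u_l=\min(f(n_l),3\log\log n_l)$. Replacing $f(n_l)$ by $u_l$ preserves the convergence of either series. Let $n_l\le n\le n_{l+1}$ with $l$ large. By (\ref{shift}), $U_n>f(n)$ implies $U_{n_{l+1}}>u_l-2$, and $U_n<-f(n)$ implies $U_{n_l}\le-u_l+2$. Theorem 1.2 and the Borel--Cantelli lemma finish these cases.

{\it The divergent cases.} A permutation of finitely many steps changes $\xi_L(n)$ by $O(1)$, and so changes $U_n$ by $o(1)$. By the Hewitt--Savage law, $\limsup(U_n-f(n))$ and $\liminf(U_n+f(n))$ are almost surely constant. It is thus enough to show that $U_n\ge f(n)+1$, respectively $U_n\le-f(n)-1$, occurs infinitely often with positive probability. In both cases below we keep only the large indices $l$ with $u_l\le5\log\log n_l$. The other indices contribute a finite amount to the series.

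Suppose that (\ref{I1}) diverges, and put $u_l=f(n_{l+1})+3$. Let $F_l$ be the event that the walk visits $L$ during $[n_l,2n_l]$, and that in the $n_l$ steps after the first such visit some point of $L$ gets more than $b(n_l,u_l)$ visits. On $F_l$ we have $U_{3n_l}\ge f(3n_l)+1$, by (\ref{shift}). By the strong Markov property, for $l<j$,
$$\pe(F_l)\ge c\,\pe(U_{n_l}>u_l),\qquad\pe(F_l\cap F_j)\le\pe(F_l)\pe(U_{n_j}>u_j)\le C\,\pe(F_l)\pe(F_j).$$
By (\ref{up}), $\sum\pe(F_l)=\infty$, so Fact 4 applies.

Suppose that (\ref{I2}) diverges. We argue as in the classical test for long zero-free intervals, see \cite{CE}. Put $u_l=f(n_l)+1$, and let $F_l=F(n_l,u_l)$ be the event (\ref{gap}), with $n'_l$ the corresponding $n'$. Then $\pe(F_l)\ge ce^{-u_l/2}$, so $\sum\pe(F_l)=\infty$.

Let $l<j$. On $F_l\cap F_j$, either $L$ is not visited during $[n'_l,n_j]$, or it is visited during $(n_l,n'_j)$ and not during $[n'_j,n_j]$. In the second case use the strong Markov property at the first visit after $n_l$. Fact 2 gives
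$$\pe(F_l\cap F_j)\le C\sqrt{n'_l/n_j}+C\,\pe(F_l)\sqrt{n'_j/n_j}\le C\,\pe(F_l)\big(2^{l-j}+\pe(F_j)\big).$$
Fact 4 applies again. $\Box$

\head{Proof of Theorem 1.4.} Let $(A,d)$ be either $(\Z^2,2)$ or $(L,1)$, and let $\ep>0$. By the law of the iterated logarithm, for large $n$ the first $r_n^{2-\ep}\le n$ steps stay in $B(r_n)$. So Theorem A and Corollary 1.1 give
$$\liminf_{n\to\infty}\frac{\xi_{A\cap B(r_n)}(n)}{(\log r_n)^2}\ge\frac{d(2-\ep)^2}{2\pi}\qquad a.s.$$

For the upper bound, note that $l=\lceil\log r_n\rceil$ satisfies $n\le N_l:=\exp(l^{1/\delta})$. Choose $1/\delta<\delta'<2$. Consider the successive excursions from $B(2e^l)$ to the complement of $B(4e^l)$, the first of which starts at $0$. By Fact 1(ii), more than $l^{\delta'}$ of them begin before the walk leaves $B(N_l)$ with probability at most $C\exp(-cl^{\delta'-1/\delta})$.

A point $y\in B(e^l)$ has on average at most $Cl$ visits in the first excursion, and at most $C$ in each later one. Apply Lemma \ref{kac} with $M=Cl^{\delta'}$ and $g=\frac2\pi l+C$. For large $l$, the first $l^{\delta'}$ excursions visit $y$ more than $(1+\ep)\frac{2d}\pi l^2$ times with probability at most $e^{-(1+\ep/2)dl}$. The set $A\cap B(e^l)$ has at most $Ce^{dl}$ points. By the Borel--Cantelli lemma, almost surely $\xi_{A\cap B(e^l)}(N_l)\le(1+\ep)\frac{2d}\pi l^2$ for all large $l$. Let $\ep\to0$. $\Box$

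\section{Further consequences and questions}

{\bf 5.1 Two consequences.} The successive positions of the walk on the diagonal form the Cauchy walk of \cite{CFR}, Section 5.1. Its maximal local time after $n$ steps is $\eta(n)=\xi_L(H_n)$, where $L$ is the diagonal and $H_n$ is the time of the $n$-th return to $L$. Since $\log H_n\sim2\log n$ a.s., Corollary 1.1 gives
$$\lim_{n\to\infty}\frac{\eta(n)}{(\log n)^2}=\frac2\pi\qquad a.s.$$
The bounds obtained in \cite{CFR} were $1/(2\pi)$ and $2/\pi$.

Next let $L_n$ be a lattice translate of $L$ at distance $o(\sqrt n)$ from the origin. By Fact 2, its hitting time is $o(n)$ in probability. By the strong Markov property and (\ref{shift}), Theorem 1.3 holds for $\xi_{L_n}(n)$ with the same limit.

\head{5.2 Open questions.}

\medskip
1. We obtain $Z$ and $\kappa_L$ only as limits. Can either be computed explicitly?

\medskip
2. The test (\ref{I2}) reflects the cost of avoiding a line. What replaces it for a self-similar subset of $\Z^2$ of dimension between $0$ and $2$?

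\medskip
3. Under which moment conditions on the steps does Theorem 1.1 remain true, after the obvious change of normalization?

\end{document}
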